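\documentclass[11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amssymb,amsmath,array}

\begin{document}
\title{Non-Decoupling CP Violation in Chargino Production and Decay}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The CP-odd triple product asymmetry in
$e^+e^-\to\tilde\chi^+_1\tilde\chi^-_1$,
$\tilde\chi^+_1\to\tilde\chi^0_1\bar s c$ is studied in the Minimal
Supersymmetric Standard Model (MSSM) with heavy higgsinos and sfermions.
When these particles decouple the electron electric dipole moment (EDM) goes
to zero, but the asymmetry does not. Its tree-level limit is derived in closed
form for all masses, phases and collider energies, and has the sharp upper
bound $\sqrt3\,\pi/16\approx34\%$. A modified asymmetry is constructed which
is the largest one that can be formed from the two jet momenta.
At $\sqrt s=1$~TeV it reaches $22$--$25\%$ for charginos of $450$--$480$~GeV,
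compared with the $5$--$7\%$ reported so far for this process. At the level of
statistical errors it stays measurable up to higgsino masses in the PeV
range, where the EDM bound leaves the phases unrestricted.
\end{abstract}

\section{Introduction}

The chargino and neutralino sector of the MSSM contains two CP-violating
phases. For real and positive $M_2$ and $\tan\beta$ they are the phase
$\phi_{M_1}$ of the bino mass $M_1$ and the phase $\phi_\mu$ of the higgsino
mass $\mu$. A direct proof of CP violation in this sector requires a CP-odd
observable. The review~\cite{Hesselbach} concluded that triple product
asymmetries and asymmetries with transversely polarized beams are within reach
of the International Linear Collider (ILC) for a wide range of parameters.

For $\tilde\chi^+_1\tilde\chi^-_1$ production, asymmetries of up to about
$5\%$ have been found with three-body decays~\cite{Bartl3} and of up to
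$7\%$ with decays into a real $W$ boson~\cite{KittelW}. Other channels give up
to $30\%$~\cite{Hesselbach}. Later studies added spin-spin
correlations~\cite{spinspin} and a detector simulation of neutralino
production~\cite{simulation}. These results were obtained numerically, for
higgsinos and sfermions near the weak scale.

Such spectra also induce EDMs. The present bound
$|d_e|<4.1\times10^{-30}\,e\,$cm~\cite{JILA} is about $400$ times stronger
than that of 2007, and large phases then require precise cancellations.
Heavy sfermions alone do not help, since light charginos contribute at two
loops~\cite{GR}. A study with heavy scalars found already in 2006 that the
values of $\phi_\mu$ allowed by EDMs are out of reach of triple products at
the ILC~\cite{CF}.

In this paper it is shown that the conflict disappears if the higgsinos are
heavy as well. The electron EDM then falls like $1/|\mu|$. The
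$\tilde\chi^0_1\tilde\chi^\pm_1W^\mp$ coupling does so too, but its size
cancels in the asymmetry, and the decay remains dominant up to very large
$|\mu|$. This spectrum is familiar from mini-split
supersymmetry~\cite{minisplit}. Its complex $W$ coupling and the prompt
chargino decay have been obtained in~\cite{NOS}, in a study of displaced
vertices at the LHC. The triple product is that of~\cite{Bartl3,KittelW}.
To my knowledge the new results are the non-decoupling of the asymmetry, its
closed form in the laboratory frame with the sharp bound,
Eqs.~(\ref{main})--(\ref{bound}), and the optimal asymmetry,
Eqs.~(\ref{Astar})--(\ref{half}). Collider observables are computed at tree
level, for massless quarks and narrow charginos.

\section{Couplings for heavy higgsinos}

With the conventions of~\cite{HK} the neutralino and chargino mass matrices
are
\begin{equation}
Y=\begin{pmatrix}{\rm diag}(M_1,M_2)& m_Z\,ab^T\\
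m_Z\,ba^T&-\mu\sigma_1\end{pmatrix},\qquad
X=\begin{pmatrix}M_2&\sqrt2m_W\sin\beta\\
\sqrt2m_W\cos\beta&\mu\end{pmatrix},
\end{equation}
where $a=(-s_W,c_W)^T$, $b=(\cos\beta,-\sin\beta)^T$ and $\sigma_1$ is the
Pauli matrix. The matrices $N^*YN^\dagger$ and $U^*XV^\dagger$ are diagonal
and positive. The $W$ interaction is
$gW^-_\nu\bar{\tilde\chi}{}^0_j\gamma^\nu(O^L_{ji}P_L+O^R_{ji}P_R)
\tilde\chi^+_i+{\rm h.c.}$ with
\begin{equation}\label{OLR}
O^L_{ji}=N_{j2}V^*_{i1}-\tfrac1{\sqrt2}N_{j4}V^*_{i2},\qquad
O^R_{ji}=N^*_{j2}U_{i1}+\tfrac1{\sqrt2}N^*_{j3}U_{i2}.
\end{equation}
The limit considered is $|\mu|\to\infty$ at fixed $0<|M_1|<M_2$, $\tan\beta$
and phases, where $M_1$ and $M_2$ are low-energy parameters. The sfermions and
the additional Higgs bosons have masses $\tilde m\gtrsim|\mu|$. I write
\begin{equation}
m=m_{\tilde\chi^\pm_1},\quad m_0=m_{\tilde\chi^0_1},\quad
\Sigma=m+m_0,\quad\Delta=m-m_0,\quad \Phi=\phi_{M_1}+2\phi_\mu .
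\end{equation}

Block inversion gives $Y^{-1}={\rm diag}(1/M_1,1/M_2,0,0)$ and
$X^{-1}={\rm diag}(1/M_2,0)$ up to terms of order $1/|\mu|$. To this accuracy
$m_0=|M_1|$, $m=M_2$ and $N_{11}=e^{i\phi_{M_1}/2}$, and one can choose
$U_{11}=V_{11}=1$. The gaugino-higgsino mixings are $O(1/|\mu|)$. The higgsino
terms in $O^{L,R}_{11}$ are therefore $O(|\mu|^{-2})$, and only $N_{12}$ is
needed.

The vector $n_j=N^*_{1j}$ satisfies $Yn=m_0n^*$. With $h=(n_3,n_4)^T$ and
$u=c_Wn_2-s_Wn_1$ the lower two rows read $m_Zub-\mu\sigma_1h=m_0h^*$, so that
\begin{equation}
h=m_Z\,\frac{\mu^*u\,\sigma_1b-m_0u^*b}{|\mu|^2-m_0^2}.
\end{equation}
Inserting this into the second row gives the exact relation
\begin{equation}\label{exact}
(M_2-m_0)\,{\rm Re}\,n_2+i(M_2+m_0)\,{\rm Im}\,n_2
=c_Wm_Z^2\,\frac{\mu^*u\sin2\beta+m_0u^*}{|\mu|^2-m_0^2}.
\end{equation}
At leading order $u=-s_We^{-i\phi_{M_1}/2}$, and the right-hand side is
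$-\epsilon e^{-i\Phi/2}$ with $\epsilon=m_Z^2s_Wc_W\sin2\beta/|\mu|$.
Up to terms of order $|\mu|^{-2}$ one thus has
\begin{equation}\label{coupling}
O^L_{11}=O^{R*}_{11}
=-\epsilon\left[\frac{\cos(\Phi/2)}{\Delta}
+i\,\frac{\sin(\Phi/2)}{\Sigma}\right]\equiv-|O|e^{i\delta},\qquad
\tan\delta=\frac\Delta\Sigma\tan\frac\Phi2 ,
\end{equation}
a coupling of the form found in~\cite{NOS}. The expansion requires
$|\mu|\sin2\beta\gg M_2$ and $|\mu|\Delta\gg m_Z^2$.

The relative phase $2\delta$ of the two chiral couplings depends neither on
$|\mu|$ nor on $\tan\beta$. Scalar exchange adds a decay amplitude of order
$1/\tilde m^2$, which is negligible compared with Eq.~(\ref{coupling}).
In the production only $\gamma$ and $Z$ exchange survive, with the vector
couplings of a pure wino. The asymmetries below hold up to corrections of
order $1/|\mu|$.

\section{Triple product asymmetry}

Following~\cite{Hesselbach,Bartl3}, the triple product
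$\mathcal T=\hat p_{e^-}\cdot(\vec p_{\bar s}\times\vec p_c)$ of laboratory
momenta defines
\begin{equation}
A_T=\frac{\sigma(\mathcal T>0)-\sigma(\mathcal T<0)}
{\sigma(\mathcal T>0)+\sigma(\mathcal T<0)},\qquad
A_{\rm CP}=\frac{A_T-\bar A_T}2 .
\end{equation}
Here $\bar A_T$ is formed with $\hat p_{e^-}\cdot(\vec p_s\times\vec p_{\bar c})$
in the decay of the $\tilde\chi^-_1$. Only the initial states $e^-_Le^+_R$ and
$e^-_Re^+_L$ contribute, and each is mapped to itself by CP. Since CP reverses
the sign of $\delta$, one has $\bar A_T(\delta)=A_T(-\delta)$.

Let $p$, $v$ and $\theta$ be the four-momentum, velocity and polar angle of
the $\tilde\chi^+_1$, and let $\gamma=\sqrt s/2m$. For longitudinal beam
polarizations $P_{e^\mp}$ the two initial states have the cross sections
\begin{equation}\label{xsec}
\sigma_{L,R}=\frac{\pi\alpha^2}{3s}\,v(3-v^2)(1\mp P_{e^-})(1\pm P_{e^+})\,
c_{L,R}^2 ,
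\end{equation}
with $c_R=-m_Z^2/(s-m_Z^2)$ and $c_L=c_R+s/[2s_W^2(s-m_Z^2)]$.
Define $\lambda=(\sigma_R-\sigma_L)/(\sigma_R+\sigma_L)$. Because the wino has
no hypercharge, $\lambda\simeq-1$ even for unpolarized beams.

The spin dependence is that of $\tau$ pair production through a vector
current~\cite{Tsai}. With the laboratory vectors $t=(1,\vec0\,)$ and
$z=(0,\hat p_{e^-})$, the rate for a chargino with spin four-vector $w$ is
proportional to $2-v^2\sin^2\theta-2\lambda(z\cdot w)/\gamma$. The chargino
therefore has the angular distribution $2-v^2\sin^2\theta$ and the
polarization vector
\begin{equation}\label{pol}
s_\chi=\frac{2\lambda}{\gamma(2-v^2\sin^2\theta)}
\left(z-\frac{z\cdot p}{m^2}\,p\right).
\end{equation}

In the decay let $p_1=p_{\bar s}$, $p_2=p_c$, $q=p_1+p_2$, $M^2=q^2$ and
$k=p-q$. For the couplings~(\ref{coupling}) the squared amplitude
(cf.~\cite{KittelW}) is $D_0+D_1+D_2$, times $|O|^2$ and a function of $M$
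alone, where
\begin{align}
D_0&=(k\cdot p_1)(p\cdot p_2)+(k\cdot p_2)(p\cdot p_1)
-mm_0\cos2\delta\;(p_1\cdot p_2),\nonumber\\
D_1&=(s_\chi\cdot p_2)(l\cdot p_1)-(s_\chi\cdot p_1)(l\cdot p_2),\qquad
l=mk-m_0\cos2\delta\;p,\label{decay}\\
D_2&=m_0\sin2\delta\;[p,s_\chi,p_1,p_2].\nonumber
\end{align}
The square bracket is the determinant of the contravariant
components.\footnote{In the chargino rest frame
$D_2=mm_0\sin2\delta\;\vec s_\chi\cdot(\vec p_1\times\vec p_2)$. This is the
analogue of the T-odd correlation in nuclear $\beta$ decay~\cite{JTW}.}
Both $D_1$ and $D_2$ are odd under $p_1\leftrightarrow p_2$, so only $D_0$
contributes to the rate. A reflection of all momenta in a plane containing the
beam reverses $\mathcal T$ and $D_2$ and leaves $D_0$ and $D_1$ unchanged, so
only $D_2$ contributes to the numerator of $A_T$. As $D_2$ is odd in $\delta$,
it follows that $A_{\rm CP}=A_T$.

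At fixed $M$ the phase space is a product of three spheres. They describe the
direction of $p$ in the laboratory, of $q$ in the chargino frame and of $p_1$
in the dijet frame. Let $\langle\dots\rangle$ be the uniform average over
them. Eqs.~(\ref{pol}) and~(\ref{decay}) give
\begin{equation}\label{ratio}
A_{\rm CP}=\lambda G\,m_0\sin2\delta\,
\frac{\langle{\rm sign}(\mathcal T)\,[p,z,p_1,p_2]\rangle}
{\langle D_0\rangle},\qquad G=\frac{3\sqrt{1-v^2}}{3-v^2}\le1 .
\end{equation}
In the chargino frame the dijet has the momentum
$Q=\sqrt{(\Sigma^2-M^2)(\Delta^2-M^2)}/2m$, and the neutralino has the energy
$E_0=(m^2+m_0^2-M^2)/2m$. In terms of the helicity angle $\vartheta$ of $p_1$
in the dijet frame,
$D_0=\frac m2[mQ^2\sin^2\vartheta+M^2(E_0-m_0\cos2\delta)]$. Hence
\begin{equation}\label{den}
12\langle D_0\rangle=(\Delta^2-M^2)(\Sigma^2+2M^2)\cos^2\delta
+(\Sigma^2-M^2)(\Delta^2+2M^2)\sin^2\delta .
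\end{equation}

For the numerator it is convenient to keep the jet momenta fixed and to
average first over the unobserved chargino direction. Let $\omega$ and
$\vec q$ be the laboratory energy and momentum of the dijet, and introduce
three rapidities,
\begin{equation}
\cosh\xi=\gamma,\qquad\sinh\eta=Q/M,\qquad\cosh\rho=\omega/M .
\end{equation}
The energy $\omega$ is linear in the cosine of the chargino decay angle. Thus
$\rho$ lies between $|\xi-\eta|$ and $\xi+\eta$ and has the measure
$\sinh\rho\,d\rho/(2\sinh\xi\sinh\eta)$. By rotational invariance the
direction of $\vec q$, the azimuth of $\vec p$ around $\vec q$ and the
direction $\hat r$ of $p_1$ in the dijet frame are uniform and independent at
fixed $\rho$.

The determinant in Eq.~(\ref{ratio}) is linear in $p$. The average over the
azimuth replaces $p$ by its projection $\kappa t+\kappa'q$ on the plane
spanned by $t$ and $q$. The conditions $p\cdot t=m\cosh\xi$ and
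$p\cdot q=mM\cosh\eta$ give
$\kappa=m(\cosh\eta\cosh\rho-\cosh\xi)/\sinh^2\rho$. Since
$[q,z,p_1,p_2]=0$ and $[t,z,p_1,p_2]=\mathcal T$, the average is
\begin{equation}\label{key}
[p,z,p_1,p_2]\;\longrightarrow\;mQ\,C(\rho)\,\frac{\mathcal T}{|\vec q\,|},
\qquad
C(\rho)=\frac{\cosh\eta\cosh\rho-\cosh\xi}{\sinh\eta\sinh\rho}.
\end{equation}
The function $C$ is the cosine of the Wigner angle between the $W$ helicity
axes in the chargino and laboratory frames (see e.g.~\cite{Choi}), so
$|C|\le1$. Furthermore
$\mathcal T=\frac M2\,\hat r\cdot(\vec q\times\hat p_{e^-})$, and the average
of $|\mathcal T|/|\vec q\,|$ over the directions of $\hat r$ and $\vec q$ is
$\frac M2\cdot\frac12\cdot\frac\pi4$. The numerator in Eq.~(\ref{ratio}) is
therefore $\pi mQM\langle C\rangle/16$.

Together with Eqs.~(\ref{coupling}) and~(\ref{den}) this yields
\begin{equation}\label{main}
A_{\rm CP}=\lambda\,G\,K\,A_0\,f(\Phi),\qquad
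f(\Phi)=\frac{2R\sin\Phi}{1+R^2+(1-R^2)\cos\Phi},
\end{equation}
where
\begin{equation}
A_0=\frac{3\pi}8\,\frac{m_0M}{\sqrt{(\Sigma^2+2M^2)(\Delta^2+2M^2)}},\qquad
R=\frac\Delta\Sigma
\sqrt{\frac{(\Sigma^2-M^2)(\Delta^2+2M^2)}{(\Delta^2-M^2)(\Sigma^2+2M^2)}},
\end{equation}
and the integral over $\rho$ gives
\begin{equation}\label{K}
K=\langle C\rangle=
\begin{cases}
1-\dfrac{\xi\coth\xi-1}{\sinh^2\eta},&\xi\le\eta,\\[3mm]
\coth\xi\left(\coth\eta-\dfrac{\eta}{\sinh^2\eta}\right),&\xi\ge\eta .
\end{cases}
\end{equation}
For a real $W$ boson one sets $M=m_W$. For three-body decays, or to include
the $W$ width, Eq.~(\ref{main}) is averaged over $0<M<\Delta$ with the weight
\begin{equation}\label{weight}
\frac{Q\,\langle D_0\rangle\,dM^2}{(M^2-m_W^2)^2+m_W^2\Gamma_W^2}.
\end{equation}

None of the heavy masses appears in these expressions. The factors $G$, $K$,
$A_0$ and $R$ are positive for every $M$. The limit of $A_{\rm CP}$ is thus
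non-zero whenever $\lambda\sin\Phi\ne0$, for two-body and three-body decays
alike.

The function $|f|$ attains its maximum $1$ at $|\tan(\Phi/2)|=1/R$.
Using $GK\le1$, $\Sigma>2m_0$ and $\Delta>M$ one finds
\begin{equation}\label{bound}
|A_{\rm CP}|<\frac{\sqrt3\,\pi}{16}\approx34\% .
\end{equation}
For a narrow $W$ boson this constant cannot be lowered. It is approached with
left-handed electrons and $|f|=1$ for $m_0\gg m_W$, $\Delta\to m_W$ and
$\xi/\eta\to0$.

\section{Asymmetry using the dijet energy}

For $\xi>\eta$ the function $C$ runs from $-1$ to $+1$ across the dijet
energy spectrum. Soft and hard dijets then contribute to $A_{\rm CP}$ with
opposite signs. The zero of $C$ lies at $\cosh\rho_0=\cosh\xi/\cosh\eta$,
which corresponds to the energy
\begin{equation}
\omega_0=\frac{\sqrt s\,M^2}{m^2-m_0^2+M^2}.
\end{equation}
The cancellation is removed by the asymmetry $A^*_{\rm CP}$ which is defined
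like $A_{\rm CP}$, but with $(\omega-\omega_0)\,\mathcal T$ in place of
$\mathcal T$. It needs the two masses and the jet momenta, and no
reconstruction of the production plane. The derivation above applies with $C$
replaced by $|C|$,
\begin{equation}\label{Astar}
A^*_{\rm CP}=\lambda\,G\,K^*A_0\,f(\Phi),\qquad K^*=\langle|C|\rangle\ge K .
\end{equation}

No other function of the two jet momenta gives a larger asymmetry. To see
this, take any $F$ with $|F|\le1$ and form the CP-odd half-difference of the
mean values of $F(\vec p_{\bar s},\vec p_c)$ and
$F(-\vec p_s,-\vec p_{\bar c})$. It equals the integral of $F$ over that part
of the normalized two-jet distribution which is odd in $\delta$. By
Eq.~(\ref{key}) this part has the sign of
$\lambda\sin\Phi\,(\omega-\omega_0)\mathcal T$ everywhere. The modulus of the
integral is therefore largest for
$F=\pm\,{\rm sign}[(\omega-\omega_0)\mathcal T]$. Since $K^*\le1$, the
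bound~(\ref{bound}) holds for all these asymmetries.

For $\xi\le\eta$ one has $C\ge0$, so $A_{\rm CP}$ is already optimal. In this
case $K^*=K\ge2/3$, because $\xi\coth\xi-1\le\xi^2/3\le\frac13\sinh^2\eta$.
For $\xi>\eta$ let $J(\rho)=\cosh\eta\sinh\rho-\rho\cosh\xi$, a primitive of
the numerator of $C$. Splitting the integral at $\rho_0$ gives
\begin{equation}\label{Kstar}
K^*=\frac{J(\xi+\eta)+J(\xi-\eta)-2J(\rho_0)}{2\sinh^2\eta\,\sinh\xi}
=\frac{\cosh^2\eta\sinh\xi-\xi\cosh\xi-J(\rho_0)}{\sinh^2\eta\,\sinh\xi}.
\end{equation}
On $\rho\ge0$ the function $J$ has its minimum at $\rho_0$. The number
$L=\ln\cosh\eta$ obeys $L\le\xi$ and $L\le\frac12\sinh^2\eta$, so that
\begin{align*}
J(\rho_0)+\xi\cosh\xi\le J(\xi-L)+\xi\cosh\xi
&=\sinh\xi-\tfrac12e^{-\xi}\sinh^2\eta+L\cosh\xi\\
&\le\left(1+\tfrac12\sinh^2\eta\right)\sinh\xi .
\end{align*}
It follows that for all masses and energies
\begin{equation}\label{half}
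\tfrac12\le K^*\le1 .
\end{equation}
In contrast, $K\simeq\frac23\eta\coth\xi$ vanishes for $\eta\to0$. The gain
from the dijet energy is thus large when the $W$ boson is slow in the chargino
frame.

\section{Measurability and EDM constraints}

To allow a direct comparison, the significance is estimated as
in~\cite{Hesselbach,Bartl3,KittelW},
\begin{equation}\label{S}
S=|A^*_{\rm CP}|\sqrt{2\sigma\mathcal L_{\rm int}},\qquad
\sigma=(\sigma_L+\sigma_R)\,{\rm BR}(\tilde\chi^+_1\to\tilde\chi^0_1\bar sc).
\end{equation}

\begin{table}[t!]
\centering
\begin{tabular}{l|ccccc}
 & I & II & III & IV & V\\ \hline
$\sqrt s$ [GeV] & 500 & 1000 & 1000 & 1000 & 3000\\
$M_2$ [GeV] & 200 & 400 & 450 & 480 & 1400\\
$|M_1|$ [GeV] & 100 & 310 & 350 & 390 & 1300\\ \hline
$A_0$ & 0.195 & 0.282 & 0.271 & 0.290 & 0.301\\
$R$ & 0.765 & 0.446 & 0.314 & 0.366 & 0.094\\
$G$ & 0.909 & 0.909 & 0.961 & 0.986 & 0.975\\
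$K$ & 0.549 & 0.467 & 0.832 & 0.867 & 0.908\\
$K^*$ & 0.619 & 0.585 & 0.832 & 0.867 & 0.908\\
$\sigma$ [fb] & 684 & 166 & 129 & 86 & 11.9\\ \hline
$|A_{\rm CP}|$ [\%], $\Phi=\pi/2$ & 9.4 & 8.9 & 12.4 & 16.0 & 5.0\\
$|A^*_{\rm CP}|$ [\%], $\Phi=\pi/2$ & 10.6 & 11.1 & 12.4 & 16.0 & 5.0\\
$S$, $\Phi=\pi/2$ & 88 & 45 & 44 & 47 & 5.4\\ \hline
$\Phi_{\max}/\pi$ & 0.58 & 0.73 & 0.81 & 0.78 & 0.94\\
$|A^*_{\rm CP}|$ [\%], $\Phi=\Phi_{\max}$ & 11.0 & 15.0 & 21.7 & 24.8 & 26.7\\
$S$, $\Phi=\Phi_{\max}$ & 91 & 61 & 78 & 73 & 29
\end{tabular}
\caption{Values of the closed expressions~(\ref{main}), (\ref{Astar})
and~(\ref{S}) for $M=m_W=80.4$~GeV, $m_Z=91.19$~GeV, $s_W^2=0.231$,
$\alpha=1/128$, ${\rm BR}(W^+\to\bar sc)=0.31$,
$(P_{e^-},P_{e^+})=(-80\%,+60\%)$ and
$\mathcal L_{\rm int}=500~{\rm fb}^{-1}$, with $\Phi_{\max}=2\arctan(1/R)$.
The significances do not include $c$ tagging.}
\label{tab}
\end{table}

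Five examples are listed in Table~\ref{tab}. Point~I with $\Phi=\pi/2$ has the
energy, luminosity, beam polarizations, phases and gaugino mass ratio of
Figure~1 of~\cite{Hesselbach}. Its asymmetry is about twice the largest value
found for $\tilde\chi^+_1\tilde\chi^-_1$ with these settings
in~\cite{Bartl3}. This point serves only for comparison, as the LHC strongly
constrains winos above a light bino~\cite{GAMBIT}. The other points have a
heavy bino and a small mass difference, where the searches are less sensitive.
I have not recast these searches, nor imposed the dark matter abundance.

The $c$ jet has to be identified, and the charge of the decaying chargino has
to be known, for example from a lepton on the other side of the event. The
loss from $c$ tagging is estimated in~\cite{Hesselbach} as a factor of about
$0.5$ in $S$. With this factor point~III has $S\approx39\,|f(\Phi)|$, which
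exceeds $5$ for
\begin{equation}\label{range}
0.13\,\pi\le|\Phi|\le0.98\,\pi .
\end{equation}
As in Eq.~(\ref{S}), this accounts for the statistical error of the signal
only. Backgrounds, radiative corrections, beamstrahlung and detector effects
require a dedicated simulation.

The table assumes that the chargino always decays into $\tilde\chi^0_1W$,
which limits $|\mu|$ from above. For the coupling~(\ref{coupling}) the
two-body width is
\begin{equation}
\Gamma=\frac{g^2\epsilon^2Q\,(\Delta^2-m_W^2)(\Sigma^2+2m_W^2)}
{8\pi m^2m_W^2\Delta^2}
\left(\cos^2\frac\Phi2+R^2\sin^2\frac\Phi2\right).
\end{equation}
At point~III this gives
$\Gamma>1.8\times10^{-8}~{\rm GeV}\times(100~{\rm TeV}\sin2\beta/|\mu|)^2$ for
all phases. Up to $|\mu|/\sin2\beta=10^4$~TeV the decay length is at most
about $0.1$~mm. The competing decay into the neutral wino corresponds to a
decay length of about $6$~cm~\cite{IMS}, so its branching ratio is below $1\%$
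in this range. For much larger $|\mu|$ it takes over and the signal rate is
lost.

A lower limit on $|\mu|$ comes from the electron EDM. The one-loop terms
vanish for large $\tilde m$, on which the asymmetries do not depend, and are
taken to be negligible. The two-loop result of~\cite{GR}, Eqs.~(5)--(8) there,
reads
\begin{align}
\frac{d_e}e={}&-\frac{\alpha^2m_e}{4\sqrt2\pi^2s_W^2m_Wm_h^2}
\sum_{i,j}m^+_i\,{\rm Im}\!\left[\delta_{ij}H_{ii}f_{\gamma h}
+\frac{1-4s_W^2}{8s_W^2c_W^2}
\left(H_{ij}Z^R_{ji}-H^*_{ji}Z^L_{ji}\right)f_{Zh}\right]\nonumber\\
&+\frac{\alpha^2m_e}{16\pi^2s_W^4m_W^4}
\sum_{i,j}m^+_im^0_j\,{\rm Im}\!\left(O^L_{ji}O^{R*}_{ji}\right)f_{WW}.
\label{GRformula}
\end{align}
Here $m^+_i$ and $m^0_j$ are the chargino and neutralino masses and
$H_{ij}=V_{i2}U_{j1}\sin\beta+V_{i1}U_{j2}\cos\beta$. The chargino couplings
to the $Z$ boson obey $Z^{L,R}_{11}\to c_W^2$ and $Z^{L,R}_{12}=O(1/|\mu|)$.
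The loop functions depend on the masses of the states $i,j$, and are
$O(\ln^2|\mu|/|\mu|^2)$ if one of them is a higgsino. For the light chargino,
with $r=M_2^2/m_h^2>1/4$, their integral representations
give\footnote{For equal chargino masses
$f_{Zh}=\int_0^1\frac{dx}{2x(1-x)}\int_0^\infty
\frac{y\,dy}{(y+1)(y+m_Z^2/m_h^2)(y+r/[x(1-x)])}$, and $f_{\gamma h}$ is the
same integral with $m_Z=0$.}
\begin{equation}
0<f_{Zh}<f_{\gamma h}
=\frac12\int_0^1dx\,\frac{\ln\{r/[x(1-x)]\}}{r-x(1-x)}
\le\frac{2+\ln r}{2r-1/2}.
\end{equation}

In the first line of Eq.~(\ref{GRformula}) every term with a heavy chargino
contains one of $H_{22}$, $Z^{L,R}_{12}$ or $Z^{L,R}_{21}$, which are
$O(1/|\mu|)$. These terms are therefore $O(\ln^2|\mu|/|\mu|^2)$. The second
line is of the same order, because
${\rm Im}(O^L_{ji}O^{R*}_{ji})=O(|\mu|^{-2})$ for all pairs. If the two states
belong to different multiplets, both couplings are $O(1/|\mu|)$. For the wino
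pair the eigenvalue equations show that $N_{22}^2$ and $U_{11}V_{11}$ both
have the phase of $M_2-m_W^2\sin2\beta/\mu$, up to $O(|\mu|^{-2})$. For the
higgsino pairs $-N_{j3}N_{j4}$ and $U_{22}V_{22}$ have the phase of $\mu$ to
the same accuracy. By Eq.~(\ref{OLR}) these phases cancel in
$O^L_{ji}O^{R*}_{ji}$.

Only the term $i=j=1$ of the first line remains. With
$H_{11}\simeq-\sqrt2m_W\sin2\beta/\mu^*$ one obtains
\begin{equation}\label{edm}
\frac{|d_e|}e\le\frac{\alpha^2m_e}{32\pi^2s_W^4}\,
\frac{\sin2\beta\,|\sin\phi_\mu|}{M_2|\mu|}\,\frac{2+\ln r}{1-1/(4r)}
+O\!\left(\frac{\ln^2|\mu|}{|\mu|^2}\right).
\end{equation}
The phase $\phi_{M_1}$, which enters the asymmetry without suppression, does
not appear in $d_e$ at order $1/|\mu|$. At point~III, with $m_h=125$~GeV, the
leading term of Eq.~(\ref{edm}) gives
\begin{equation}
|d_e|\lesssim3.8\times10^{-30}\,e\,{\rm cm}\times|\sin\phi_\mu|\,
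\frac{100~{\rm TeV}\,\sin2\beta}{|\mu|}.
\end{equation}
For moderate $\tan\beta$ there is thus a window
\begin{equation}
10^2~{\rm TeV}\lesssim\frac{|\mu|}{\sin2\beta}\lesssim10^4~{\rm TeV}
\end{equation}
in which the bound of~\cite{JILA} allows all values of both phases without any
cancellation, while $S>5$ in the range~(\ref{range}). For $\tan\beta=5$ it
extends from about $40$~TeV to $4$~PeV. At its upper end $d_e$ is two orders
of magnitude below the present limit.

\section{Conclusions}

The triple product asymmetry in chargino pair production and hadronic decay
survives the decoupling of higgsinos and sfermions. At tree level its limit is
a closed function of the two gaugino masses, the collider energy and the phase
$\phi_{M_1}+2\phi_\mu$, bounded by $\sqrt3\,\pi/16$. Reversing the sign of the
triple product below a known dijet energy gives the largest asymmetry of the
two jet momenta. At $\sqrt s=1$~TeV the asymmetries reach more than three
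times the values reported earlier for this process. The region in which they
are statistically measurable extends from weak-scale higgsino masses to the
PeV range, and includes parameters for which the electron EDM sets no limit on
the phases.

\end{document}
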